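# The Baker–Akhiezer function of the Clifford torus from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taimanov proved that the spectral curve of the Clifford torus in $\mathbb R^3$ is a sphere with two double points, and he found the three poles of its Baker–Akhiezer function. We give a short, elementary proof of the whole theorem. The poles and the double points are both read off from the vector $\bigl(t^2(t-i),\,i(t+i)\bigr)$. The poles are the zeros of the sum of its entries, and the double points come from one $2\times2$ determinant.

## 1. The theorem

Write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. Functions of $z$ are not assumed holomorphic. The Clifford torus is the surface of revolution

$$
\mathbf r=(\rho\cos x,\ \rho\sin x,\ h),\qquad \rho=\frac1{\sqrt2-\sin y},\qquad h=\rho\cos y .
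$$

As in [1], it is considered up to conformal transformations of $\mathbb R^3$; we need only similarities. Its Dirac operator is

$$
\mathcal D=\begin{pmatrix}U&\partial\\-\bar\partial&U\end{pmatrix},\qquad U=\frac{\sin y}{2\sqrt2\,(\sin y-\sqrt2)} .
$$

A *Floquet function* is a nonzero smooth solution of $\mathcal D\psi=0$ that is an eigenfunction of the translations by $2\pi$ and $2\pi i$. The two eigenvalues are its *multipliers*.

The *Weierstrass representation* assigns to a solution $\psi=(\psi_1,\psi_2)^T$ the map $X:\mathbb C\to\mathbb R^3$, unique up to translation, with

$$
\partial(X^1-iX^2)=i\psi_1^2,\qquad \partial(X^1+iX^2)=i\bar\psi_2^{\,2},\qquad \partial X^3=\psi_1\bar\psi_2. \tag{1}
$$

Let $\Gamma$ be the Riemann sphere with coordinate $\lambda$, marked points $\infty_+=\infty$ and $\infty_-=0$, and two ordinary double points obtained by gluing

$$
\frac{1+i}4\sim\frac{-1+i}4,\qquad -\frac{1+i}4\sim\frac{1-i}4 .
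$$

Thus $p_g(\Gamma)=0$ and $p_a(\Gamma)=2$. A meromorphic function on $\Gamma\setminus\{\infty_\pm\}$ means a meromorphic function of $\lambda\in\mathbb C\setminus\{0\}$ with equal finite values at glued points.

**Theorem** (Taimanov [1, Theorem 1]). *The spectral curve of $\mathcal D$ is $\Gamma$. Precisely, there is a vector function $\psi(z,\lambda)$, the Baker–Akhiezer function, with the following properties.*

**(a)** *For every $z$ it is meromorphic on $\Gamma\setminus\{\infty_\pm\}$ and has exactly three poles, all simple:*

$$
p_{1,2}=\frac{-1+i\pm\sqrt{-2i-4}}{4\sqrt2},\qquad p_3=\frac1{\sqrt8}.
$$

**(b)** *With $u=(1+i)/4$, so that $|u|^2=1/8$,*

$$
\psi=e^{\lambda z}\left[\binom10+O(\lambda^{-1})\right]\ \ (\lambda\to\infty),\qquad
\psi=e^{-|u|^2\bar z/\lambda}\left[\binom01+O(\lambda)\right]\ \ (\lambda\to0).
$$

**(c)** *For $\lambda\notin\{0,\infty,p_1,p_2,p_3\}$ it satisfies $\mathcal D\psi=0$ and is a Floquet function.*

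**(d)** *For every $z$ it is uniquely determined by* (a) *and* (b).

**(e)** *The Weierstrass representation of $\psi\bigl(z,\frac{1-i}4\bigr)$ is the Clifford torus.*

In [1] the spectral curve is defined as the curve carrying the Baker–Akhiezer function, and Section 3 is a complete proof of the theorem in that sense. Later accounts [2, 3] spell out that the curve should parametrize the Floquet functions without repetition or omission. Section 4 proves this too.

## 2. Earlier work and what is new

I know of two earlier derivations.

**Taimanov's proof** [1], surveyed by Taniguchi [4], solves an inverse problem. It uses the theory of Baker–Akhiezer functions on singular curves, together with criteria for the two resulting potentials to be equal and real. The poles are found by constructing two meromorphic differentials and matching the zeros of two sextic polynomials. The potential and the torus are then recovered from linear systems whose solutions are not printed.

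**Matuev and Taimanov** [5, §4] obtain the curve more explicitly. They develop a Moutard transformation for surfaces in $\mathbb R^4$, defined by quaternion-valued integrals, and apply it to the Clifford torus in $S^3$. They evaluate the resulting Floquet solutions at four spectral values and find two proportional pairs. They do not derive the normalized function, its poles or its uniqueness.

The unnormalized solution $\Phi$ in (2) below is not new: it is $t(t^2+i)$ times the solution in [5]. Separation of variables for tori of revolution is standard; see [3, §5.1] and [6, Example 1]. The normalization $\psi_1+\psi_2=1$ at a base point is used for general potentials by Grinevich and Schmidt [6, §3].

**What is new is the proof.** It rests on three observations.

1. In suitable notation, the Dirac equation for $\Phi$ is a two-line polynomial identity.
2. Taimanov's poles are exactly those produced by the normalization $\psi_1+\psi_2=1$ at $z=0$.
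3. With this normalization, one determinant at $z=0$ gives the gluing for all $z$. The same determinant gives uniqueness and excludes any further gluing.

We use no finite-gap theory, differentials or Moutard transformations, and we never solve the gluing equations. Beyond calculus and basic facts about rational functions, Section 3 needs only existence and uniqueness for linear ordinary differential equations.

## 3. Proof of the theorem

From now on the spectral parameter is $t=\sqrt8\,\lambda$. Put $t^*=-1/t$. The glued pairs are then exactly the pairs $\{t,t^*\}$ with $t^4=-1$. Set

$$
E=e^{(tz-\bar z/t)/\sqrt8}=e^{k(t)x+\ell(t)y},\qquad k(t)=\frac{t-t^{-1}}{\sqrt8},\qquad \ell(t)=\frac{i(t+t^{-1})}{\sqrt8}.
$$

Note that $k(t^*)=k(t)$ and $\ell(t^*)=-\ell(t)$. With

$$
w=\sqrt8\,U=1-\sqrt2\,\rho,\qquad a=-i\sqrt2\,h,
$$

define

$$
N(y,t)=\begin{pmatrix}t^3+at^2+wt\\-(wt^2+at+1)\end{pmatrix},\qquad \Phi=EN. \tag{2}
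$$

We write $\Phi(t)$ for the function $z\mapsto\Phi(z,t)$, and similarly for $\psi$ below.

### Step 1. The Dirac equation

Differentiation in $y$ gives

$$
\rho'=\rho^2\cos y=\rho h,\qquad h'=\rho^2(1-\sqrt2\sin y)=\sqrt2\,\rho-\rho^2. \tag{3}
$$

In terms of $\delta=i\sqrt2\,\partial_y$, these identities read $\delta w=a(1-w)$ and $\delta a=1-w^2$. Hence

$$
\begin{aligned}
\sqrt8\,E^{-1}\bar\partial\Phi_1&=(\delta-t^{-1})N_1=(1-w^2)t^2+a(1-w)t-(t^2+at+w)=wN_2,\\
\sqrt8\,E^{-1}\partial\Phi_2&=(t-\delta)N_2=-(wt^3+at^2+t)+a(1-w)t^2+(1-w^2)t=-wN_1 .
\end{aligned}
$$

This is $\mathcal D\Phi=0$. Since $N$ is $2\pi$-periodic in $y$, the multipliers of $\Phi(t)$ are $e^{2\pi k(t)}$ and $e^{2\pi\ell(t)}$.

Let $V_k$ be the space of solutions of the form $e^{kx}v(y)$. For these, the Dirac equation is the linear system

$$
v'=i\begin{pmatrix}k&-2U\\-2U&-k\end{pmatrix}v .
$$

Therefore

$$
\text{evaluation at any one point } z \text{ is an isomorphism } V_k\to\mathbb C^2. \tag{4}
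$$

Both $\Phi(t)$ and $\Phi(t^*)$ lie in $V_{k(t)}$, so we can compare them at $z=0$.

### Step 2. The poles and the asymptotics

At $z=0$ we have $E=1$, $w=0$ and $a=-i$, so

$$
\Phi(0,t)=\begin{pmatrix}t^2(t-i)\\ i(t+i)\end{pmatrix}. \tag{5}
$$

Let $P$ be the sum of these two entries, and define $\psi$ by

$$
P(t)=t^3-it^2+it-1=(t-1)\bigl(t^2+(1-i)t+1\bigr),\qquad \boxed{\ \psi=\Phi/P\ }.
$$

Then $\psi_1+\psi_2=1$ at $z=0$.

The roots of $P$ are $1$ and $\frac12\bigl(-1+i\pm\sqrt{-2i-4}\bigr)$. They are distinct, and dividing them by $\sqrt8$ gives $p_3,p_1,p_2$. The vector (5) is never zero, so by (4) $\Phi(z,t)\neq0$ for all $z$ and all $t\ne0$. Thus $\psi$ has exactly these three simple poles for every $z$.

By (2), the rational function $N/P$ equals $(1,0)^T$ at $t=\infty$ and $(0,1)^T$ at $t=0$. Since $E=e^{\lambda z-|u|^2\bar z/\lambda}$, this proves (b). Step 1 gives (c).

### Step 3. The double points

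By (5),

$$
W(t):=\det\bigl(\Phi(0,t),\Phi(0,t^*)\bigr)
=\begin{vmatrix}t^2(t-i)&-it^{-3}(t-i)\\ i(t+i)&-t^{-1}(t+i)\end{vmatrix}
=-\frac{(t^2+1)(t^4+1)}{t^3}. \tag{6}
$$

The six zeros of $W$ are the four glued points and the two points $t=\pm i$, where $t^*=t$. None of them is a pole of $\psi$. Indeed, $P=t(t-1)(t+t^{-1}+1-i)$, and $t+t^{-1}$ is real on the unit circle, so the only root of $P$ on that circle is $1$.

If $W(t)=0$, the vectors $\psi(0,t)$ and $\psi(0,t^*)$ are proportional. The entries of each sum to $1$, so the vectors are equal. By (4),

$$
\psi(z,t)=\psi(z,t^*)\quad\text{for all } z,\text{ whenever } W(t)=0. \tag{7}
$$

So $\psi$ descends to $\Gamma$, which completes (a).

### Step 4. Uniqueness

Fix $z$, and let $\tilde\psi$ also satisfy (a) and (b). Each entry of $(\tilde\psi-\psi)/E$ is rational, has at most simple poles at the roots of $P$ and no others, and vanishes at $0$ and $\infty$. It therefore equals $n/P$ with $n(t)=\alpha t+\beta t^2$. Consider

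$$
R(t)=n(t)\,N(y,t^*)-n(t^*)\,N(y,t).
$$

This vector vanishes at $t=\pm i$, where $t^*=t$. It also vanishes at the four glued points, because both $(E/P)\,n$ and $(E/P)\,N$ take equal values on glued pairs. But $t^2R(t)$ is a polynomial of degree at most $4$, so $R\equiv0$.

By (4) and (6), the vectors $N(y,t)$ and $N(y,t^*)$ are independent for all but finitely many $t$. Hence $n=0$, which proves (d).

### Step 5. The torus

Let $\zeta=e^{i\pi/4}$. The point $\lambda=\frac{1-i}4$ is $t=\bar\zeta$. There $P=-2$, $E=e^{i(y-x)/2}$ and $t+t^{-1}=\sqrt2$. Using $w=1-\sqrt2\rho$ and $\sqrt2+a=\sqrt2\rho\,(\sqrt2-ie^{-iy})$, we get

$$
\begin{aligned}
N_1&=t^2\bigl(\sqrt2+a-\sqrt2\rho\,t^{-1}\bigr)=\sqrt2\rho\,t^2\,(t-ie^{-iy}),\\
N_2&=-t\bigl(\sqrt2+a-\sqrt2\rho\,t\bigr)=-\sqrt2\rho\,t\,(t^{-1}-ie^{-iy}).
\end{aligned}
$$

Hence

$$
\psi_1=\frac{\rho E}{\sqrt2}\,(\zeta+e^{-iy}),\qquad \psi_2=\frac{\rho E}{\sqrt2}\,(1-\zeta e^{-iy}). \tag{8}
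$$

Multiplying out and using (3),

$$
\begin{aligned}
i\psi_1^2&=\tfrac i2(1+i)\,\rho^2(\cos y-\sin y+\sqrt2)\,e^{-ix}
=\tfrac i2(1+i)(\rho'+\rho)\,e^{-ix}=-(1+i)\,\partial(\rho e^{-ix}),\\
i\bar\psi_2^{\,2}&=\tfrac i2(1-i)\,\rho^2(\cos y+\sin y-\sqrt2)\,e^{ix}
=\tfrac i2(1-i)(\rho'-\rho)\,e^{ix}=-(1-i)\,\partial(\rho e^{ix}),\\
\psi_1\bar\psi_2&=\tfrac i{\sqrt2}\,\rho^2(1-\sqrt2\sin y)=\tfrac i{\sqrt2}\,h'=-\sqrt2\,\partial h .
\end{aligned}
$$

So (1) is solved by

$$
X^1+iX^2=-\sqrt2\,\rho\,e^{i(x-\pi/4)},\qquad X^3=-\sqrt2\,h .
$$

This is the Clifford torus $\mathbf r$, rotated about its axis by $-\pi/4$ and multiplied by $-\sqrt2$. This proves (e) and the theorem. $\blacksquare$

*Remark.* As in [1], the spinor $2^{-1/4}\psi$ gives a congruent copy of $\mathbf r$. The formula for $\psi_1$ at this point printed in §4 of the arXiv text of [1] has the opposite sign to (8). This changes only the isometry relating the two tori.

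## 4. Complement: $\Gamma$ parametrizes all Floquet functions

Here we use $\Phi(t)$, which is a nonzero multiple of $\psi(t)$, or of its residue if $t$ is a pole.

**Proposition.**

1. *For $s\ne t$, the functions $\Phi(s)$ and $\Phi(t)$ are proportional exactly when $s$ and $t$ are glued in $\Gamma$. The map $t\mapsto\mathbb C\,\Phi(t)$ is an immersion, and its two branches at each double point have distinct tangents.*
2. *Every Floquet function is a finite linear combination of functions $\Phi(t)$ with the same multipliers.*

*Proof of 1.* Proportionality forces $k(s)=k(t)$, hence $s=t^*$ and $t\ne\pm i$. By (4) and (6), it then holds exactly when $t^4=-1$.

Next, $N$ is periodic and nowhere zero, and

$$
E^{-1}\partial_t\Phi=\tfrac1{\sqrt8}(z+t^{-2}\bar z)\,N+\partial_tN
$$

is unbounded in $z$. So $\partial_t\Phi$ is never a multiple of $\Phi$. At a glued pair we have $|E|=1$, and the two linear factors are $z+i\bar z$ and $z-i\bar z$. No nontrivial combination of the two derivatives is then bounded, whereas $\Phi$ is bounded. Hence the tangents are distinct.

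*Proof of 2.* Let $T$ be translation by $2\pi i$. Every $k\in\mathbb C$ equals $k(t_0)$ for some $t_0\neq0$. We claim that every eigenvector of $T$ in $V_k$ lies in the span of $\Phi(t_0)$ and $\Phi(t_0^*)$.

If $W(t_0)\ne0$, these two functions span $V_k$. If $W(t_0)=0$, we use the standard device of differentiating in the spectral parameter. Put $m(t)=e^{2\pi\ell(t)}$ and $g(t)=\psi(t)-\psi(t^*)\in V_{k(t)}$. Then

$$
Tg(t)=m(t)\,g(t)+\bigl(m(t)-m(t)^{-1}\bigr)\psi(t^*).
$$

By (7), $g(t_0)=0$. Hence $m(t_0)^2=1$, and $\chi=\partial_tg(t_0)$ lies in $V_k$. Differentiating at $t_0$ gives

$$
T\chi=m(t_0)\,\chi+2m'(t_0)\,\psi(t_0).
$$

Here $m'(t_0)\ne0$, because $\ell'$ vanishes only at $t=\pm1$. So $T$ acts on $V_k$ as a nontrivial Jordan block, and its only eigenline is $\mathbb C\,\psi(t_0)$. This proves the claim.

Now let $f$ be a Floquet function with multipliers $e^{2\pi k_0}$ and $e^{2\pi\ell_0}$. Fourier expansion of $e^{-k_0x}f$ in $x$ gives

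$$
f=\sum_{k\in k_0+i\mathbb Z}e^{kx}v_k(y).
$$

Since $U$ does not depend on $x$, each nonzero term lies in $V_k$ and has the same multipliers as $f$. By the claim, it is a combination of functions $\Phi(t)$ with these multipliers.

Only finitely many $t$ have given multipliers. Indeed, the multipliers confine each of

$$
k(t)-i\ell(t)=\frac t{\sqrt2},\qquad k(t)+i\ell(t)=-\frac1{\sqrt2\,t}
$$

to a fixed translate of the lattice $\mathbb Z[i]$. The second condition bounds $|t|$ from above, and the first then leaves finitely many values. $\blacksquare$

## References

[1] I. A. Taimanov, *Finite gap theory of the Clifford torus*, Int. Math. Res. Not. (2005), 103–120; arXiv:math-ph/0312059.

[2] I. A. Taimanov, *Two-dimensional Dirac operator and surface theory*, Russian Math. Surveys **61** (2006), 79–159; arXiv:math/0512543.

[3] P. G. Grinevich and I. A. Taimanov, *Infinitesimal Darboux transformations of the spectral curves of tori in the four-space*, Int. Math. Res. Not. (2007), rnm005; arXiv:math/0611215.

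[4] T. Taniguchi, *Finite gap theory of the Clifford torus: from Taimanov's paper* (in Japanese), RIMS Kôkyûroku **1577**.

[5] R. M. Matuev and I. A. Taimanov, *The Moutard transformation of two-dimensional Dirac operators and conformal geometry of surfaces in the four-space*, arXiv:1610.00561 (2016).

[6] P. G. Grinevich and M. U. Schmidt, *Conformal invariant functionals of immersions of tori into $\mathbb R^3$*, J. Geom. Phys. **26** (1998), 51–78; arXiv:dg-ga/9702015.
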